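# Non-linear free-by-free groups without poison subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge 3$ we construct a finitely generated free-by-free group $F_n\rtimes F_k$ that is not linear over any field and contains no copy of $F_2\times F_2$. The poison subgroups of Formanek and Procesi are therefore not the only obstruction to linearity among free-by-free groups. The bound on $n$ is sharp.

## 1. Introduction

Formanek and Procesi proved that $\mathrm{Aut}(F_n)$ is not linear for $n\geq 3$ [FP92]. They considered the groups
$$\mathcal H(G)=\langle\, G\times G,\ s \mid s(g,g)s^{-1}=(g,1)\ \text{ for all } g\in G\,\rangle ,$$
and showed that $\mathcal H(G)$ is non-linear whenever $G$ is not nilpotent-by-abelian-by-finite. We call such an $\mathcal H(G)$ a *poison group*. The one that they embed in $\mathrm{Aut}(F_n)$ is $\mathcal H(F_2)$, which is a free-by-free group $F_3\rtimes F_2$.

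Brendle and Hamidi-Tehrani later showed that mapping class groups contain no poison groups, and offered this as evidence for their linearity [BHT01]. This raises the question of whether poison subgroups account for all non-linearity in the class where they were found: is every finitely generated free-by-free group without a poison subgroup linear? We show that the answer is no.

Identify $F_n$ with its group of inner automorphisms. For $H<\mathrm{Out}(F_n)$, let $\Gamma_H$ be the preimage of $H$ in $\mathrm{Aut}(F_n)$, so that there is an exact sequence
$$1\longrightarrow F_n\longrightarrow \Gamma_H\longrightarrow H\longrightarrow 1 .$$
If $H$ is free, the sequence splits and $\Gamma_H\cong F_n\rtimes H$.

**Theorem 1.1.** *For every $n\geq 3$ there is a finitely generated free subgroup $H<\mathrm{Out}(F_n)$ such that $\Gamma_H$ contains no subgroup isomorphic to $F_2\times F_2$ and has no faithful finite dimensional representation over any field.*

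**Remark 1.2.** A subgroup of a free-by-free group either contains $F_2$ or is cyclic-by-cyclic. So a poison subgroup of $\Gamma_H$ would contain $F_2\times F_2$, and our examples have none. The hypothesis $n\ge3$ is necessary: any $F_2\rtimes F_k$ embeds in $\mathrm{Aut}(F_2)\times F_k$, which is linear by [DFG82, Kr00].

In characteristic zero, a recent theorem of Hanany [Han26] gives a stronger conclusion.

**Theorem 1.3.** *The subgroup $H$ in Theorem 1.1 can be chosen so that $F_n$ has virtually solvable image under every finite dimensional complex representation of $\Gamma_H$.*

Our examples contain $\mathbb Z\times F_2$, so they are not hyperbolic. We do not settle the harder question of whether a hyperbolic free-by-free group can be non-linear.

### 1.1. Known results

Every earlier non-linear free-by-free group that we know of contains $F_2\times F_2$. The method of [FP92] was also used by Bardakov and Mikhailov to show that $\mathrm{IA}_n$ is not linear for $n\geq3$ [BM08]. In the other direction, hyperbolic free-by-cyclic groups are linear [HW15, Ago13].

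Outside this class there are other sources of non-linearity. Druţu and Sapir gave non-linear, residually finite ascending HNN extensions of free groups, which contain solvable Baumslag–Solitar subgroups [DS05]. Kapovich constructed non-linear hyperbolic groups from superrigid lattices [Kap05], and Tholozan and Tsouvalas constructed residually finite ones containing such lattices [TT22]. A hyperbolic group that is not residually finite appears in [OAI26]. None of these features is present in $\Gamma_H$. It is residually finite, its solvable subgroups are virtually abelian, and every nontrivial finitely generated subgroup surjects onto $\mathbb Z$.

### 1.2. Proof summary

A representation of $\Gamma_H$ restricts to a representation of $F_n$ whose character is fixed by $H$. The stabilizer of a character is closed in the profinite topology on $\mathrm{Out}(F_n)$, by a reduction to finite fields as in Bass–Lubotzky [BL83]. If $H$ is profinitely dense, then the character is fixed by every automorphism, and linearity of $\Gamma_H$ implies linearity of $\mathrm{Aut}(F_n)$. The task is therefore to find a finitely generated, dense, free subgroup $H$ whose nonabelian subgroups fix very few conjugacy classes; see Proposition 4.1.

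Margulis and Soifer used ping-pong to build dense free subgroups of linear groups [MS81], but their method needs infinitely many generators. To manage with finitely many, we start from a rank two free subgroup $P$ and a single element $q\notin P$ in its closure. These lie in the non-subgroup-separable group $K$ of Burns, Karrass and Solitar [BKS87]. We embed $K$ in $\mathrm{Out}(F_n)$ through the Birman exact sequence, in such a way that Kra's theorem controls the conjugacy classes fixed by subgroups of $P$; see §3.

We then adjoin a fully irreducible element $h$ and the elements $qh^is_ih^iq^{-1}$, where the $s_i$ generate $\mathrm{Out}(F_n)$. Since $q$ lies in the closure of $P$, the closure of the resulting group contains every $s_i$. Since $q$ does not lie in $P$, it prevents the powers of $h$ from cancelling, and we can play ping-pong in the free factor graph; see §5.

## 2. Preliminaries

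Throughout, $n\geq 3$. A subgroup is *dense* if it is contained in no proper subgroup of finite index.

### 2.1. The Birman exact sequence

Let $S$ be an orientable surface of finite type with $\chi(S)<0$, let $z\in S$, and set $S^z=S\smallsetminus\{z\}$. Writing $\mathrm{PMod}$ for the pure mapping class group, we have the Birman exact sequence
$$1\longrightarrow\pi_1(S,z)\longrightarrow \mathrm{PMod}(S^z)\longrightarrow \mathrm{PMod}(S)\longrightarrow 1 .$$
The kernel consists of point pushing maps, and conjugation on it is the natural action on $\pi_1(S,z)$. The homomorphism $\mathrm{PMod}(S^z)\to\mathrm{Out}(\pi_1S^z)$ is injective. See [FM12, Chapters 4 and 8].

A nontrivial loop *fills* $S$ if it is not homotopic into a puncture and cannot be homotoped off any essential simple closed curve.

**Theorem 2.1** ([Kra81]). *The point push along a filling loop is a pseudo-Anosov mapping class of $S^z$.*

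### 2.2. Invariant conjugacy classes

We call $\varphi\in\mathrm{Out}(F_n)$ *almost atoroidal* if there are finitely many cyclic subgroups of $F_n$ such that every conjugacy class fixed by $\varphi$ meets one of them. This property is invariant under conjugation and inversion of $\varphi$.

**Lemma 2.2.** *The following outer automorphisms are almost atoroidal:*

1. *those induced by a pseudo-Anosov homeomorphism of a punctured surface;*
2. *those induced by a homeomorphism of an orientable punctured surface that preserves a nonseparating simple closed curve $\gamma$ and is pseudo-Anosov on its complement;*
3. *fully irreducible elements.*

*Proof.* In cases (1) and (2), let $\mu$ be the stable measured lamination. The homeomorphism scales $\mu$ by a factor other than $1$, so an invariant free homotopy class has zero intersection number with $\mu$. It is therefore represented in a complementary region of $\mu$. There are finitely many such regions, and each is a disc, a once-punctured disc or, in case (2), an annulus with core $\gamma$. All of them have cyclic fundamental group.

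A fully irreducible element that fixes a nontrivial conjugacy class is induced by a pseudo-Anosov homeomorphism of a possibly non-orientable surface with one puncture [BH92, Theorem 4.1]. So (3) follows from (1). ∎

**Lemma 2.3.** *A nonabelian subgroup of a finitely generated free group is not contained in the union of the conjugates of finitely many cyclic subgroups.*

*Proof.* Let $x,y$ be non-commuting elements of the subgroup. In the Cayley tree, the axis of $y^kx$ shares with the axis of $y$ a segment whose length tends to infinity with $k$. On the other hand, if two elements are drawn from a fixed finite set of conjugacy classes, then their axes either coincide or overlap in a segment of bounded length. If the lemma failed, $y^kx$ and $y$ would thus have the same axis for large $k$. Then $x$ and $y$ would commute. ∎

### 2.3. The free factor graph

Let $\mathcal F$ be the graph whose vertices are the conjugacy classes of nontrivial proper free factors of $F_n$, with edges given by inclusion.

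**Theorem 2.4** ([BF14, Theorem 9.3]). *The graph $\mathcal F$ is hyperbolic. An element of $\mathrm{Out}(F_n)$ acts loxodromically on $\mathcal F$ if and only if it is fully irreducible, and every such element satisfies the WPD condition.*

We use WPD only through the following consequence; see [BFu02, Proposition 6] and [DGO17, §6.1].

**Proposition 2.5.** *Let $g$ be fully irreducible and $o\in\mathcal F$. There is a virtually cyclic subgroup $E(g)$ containing $g$ with the following property. For every $R$ there is $D$ such that*
$$\operatorname{diam}\big(\langle g\rangle o\cap N_R(s\langle g\rangle o)\big)\le D\qquad\text{for all } s\in \mathrm{Out}(F_n)\smallsetminus E(g).$$

## 3. Set up

Let $S$ be a torus with $n-2$ punctures, equipped with a complete hyperbolic metric of finite area. Fix a nonseparating simple closed geodesic $\gamma$, let $Y=S\smallsetminus\gamma$, and choose $z\in Y$. The group $\pi_1S^z$ is free of rank $n$, and we identify it with $F_n$. Thus
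$$\pi_1S<\mathrm{PMod}(S^z)<\mathrm{Out}(F_n).$$
Since $S^z$ has at least two punctures, a loop around a puncture is a primitive element of $F_n$. Hence $\mathrm{PMod}(S^z)$ fixes a vertex $o\in\mathcal F$.

Cutting along $\gamma$ gives a splitting
$$\pi_1S=\langle\, \pi_1Y,\ b_0\mid b_0ab_0^{-1}=a'\,\rangle,$$
where $a,a'\in\pi_1Y$ are freely homotopic to $\gamma$. Let $t\in\mathrm{PMod}(S^z)$ be the Dehn twist about $\gamma$. With the appropriate choice of direction, $t$ centralizes $\pi_1Y$ and $tb_0t^{-1}=b_0a$.

### 3.1. Choosing a stable letter

We first replace $b_0$ by a more complicated element.

**Lemma 3.1.** *There is $b\in(\pi_1Y)\,b_0$ such that $a$ and $b$ freely generate a free group, and every element of $\langle a,b\rangle$ that is not conjugate in this group to a power of $a$ is almost atoroidal in $\mathrm{Out}(F_n)$.*

*Proof.* Choose $w\in\pi_1Y$ filling $Y$. Let $w^+$ and $w^-$ be its attracting and repelling fixed points in $\partial\mathbb H^2$.

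The group $\pi_1S$ is discrete and torsion free, and the geodesic of $w$ is not $\gamma$. Therefore $a$ fixes neither $w^+$ nor $b_0^{-1}w^-$, and no element of $\pi_1S$ takes $w^-$ to $w^+$. So we can choose closed interval neighborhoods $I^+$ of $w^+$ and $I^-$ of $b_0^{-1}w^-$ such that the intervals $a^kI^{\pm}$, for $k\in\mathbb Z$, are pairwise disjoint.

**Claim 3.2.** *There is a closed interval neighborhood $J\subset\operatorname{int}I^+$ of $w^+$ with the following property. Any geodesic with one endpoint in $J$ and the other outside $\operatorname{int}I^+$ projects to a geodesic in $S$ that crosses itself and crosses every simple closed geodesic other than $\gamma$.*

*Proof.* The closed geodesic of $w$ has a transverse self-intersection. Hence so does any geodesic that follows it closely enough for two periods. (This observation is also used in [LR22, §4.2].) It follows that there is $\theta>0$ such that every simple geodesic that meets $w$ does so at angles at least $\theta$.

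The complementary regions of $w$ in $S$ are discs, once-punctured discs and an annulus containing $\gamma$. So every simple closed geodesic $\delta\ne\gamma$ meets $w$. By the angle bound, $\delta$ is crossed by every geodesic that follows $w$ closely enough for two periods, and the required closeness does not depend on $\delta$.

As $J$ shrinks to $w^+$, the geodesics in the claim follow the axis of $w$ arbitrarily closely for an arbitrarily long time, uniformly in their endpoints. The claim follows. ∎

Set $b=w^Nb_0$, where $N$ is so large that $b$ maps the complement of $I^-$ into $J$. Then $b^{-1}$ maps the complement of $I^+$ into $I^-$.

Consider a word in $a$ and $b$ that is not conjugate to a power of $a$. Up to conjugation and inversion it has the form
$$v=b^{\epsilon_1}a^{k_1}\cdots b^{\epsilon_r}a^{k_r},\qquad r\ge1,\quad \epsilon_j=\pm1,\quad \epsilon_1=1,$$
where $k_j\neq0$ whenever $\epsilon_{j+1}=-\epsilon_j$, with indices taken modulo $r$. For each $j$, the interval $a^{k_j}I^{\epsilon_{j+1}}$ is disjoint from $I^{-\epsilon_j}$, so $b^{\epsilon_j}$ maps it into $I^{\epsilon_j}$. When $j=1$ the image lies in $J$. Therefore $v(I^+)\subset J$.

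In particular $v\neq1$, so $a$ and $b$ are free generators. Moreover, $v$ is hyperbolic, with one fixed point in $J$ and the other outside $\operatorname{int}I^+$. Claim 3.2 thus applies to its axis.

If the geodesic of $v$ crosses $\gamma$, then $v$ fills $S$, and it is pseudo-Anosov on $S^z$ by Theorem 2.1. Otherwise the geodesic, which is not simple, lies in $Y$ and fills $Y$. After conjugating in $\pi_1S$ we may assume $v\in\pi_1Y$. Theorem 2.1, applied to $Y$, shows that $v$ preserves $\gamma$ and is pseudo-Anosov on $S^z\smallsetminus\gamma$. In both cases $v$ is almost atoroidal by Lemma 2.2. ∎

### 3.2. The groups $K$ and $P$

Fix $b$ as in Lemma 3.1, and let $K=\langle a,b,t\rangle$. We have $tat^{-1}=a$ and $tbt^{-1}=ba$, and the image of $t$ in $\mathrm{PMod}(S)$ has infinite order. Thus $K=\langle a,b\rangle\rtimes\langle t\rangle$. This group is torsion free and fixes $o$.

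Eliminating $a=b^{-1}tbt^{-1}$ gives the presentation $K=\langle b,t\mid [t,b^{-1}tb]=1\rangle$. Setting $t_i=b^{-i}tb^i$, we obtain $K=L\rtimes\langle b\rangle$, where
$$L=\langle\, t_i\ (i\in\mathbb Z)\mid [t_i,t_{i+1}]=1\ (i\in\mathbb Z)\,\rangle .$$
Finally, define
$$c_i=t_it_{i+1}^{-2},\qquad P=\langle b,c_0\rangle,\qquad q=t_1^{-5}\,t_{-1}\,t_1 .$$
Since $c_i=b^{-i}c_0b^i$, the group $P\cap L$ is generated by the $c_i$, and $P=(P\cap L)\rtimes\langle b\rangle$.

## 4. Reduction to a dense subgroup

In this section we deduce both theorems from the following proposition, which is proved in §5.

**Proposition 4.1.** *There is a finitely generated, free, dense subgroup $H<\mathrm{Out}(F_n)$ such that every nonabelian subgroup of $H$ contains an almost atoroidal element.*

### 4.1. Representations

Density enters through the next lemma.

**Lemma 4.2.** *Let $H<\mathrm{Out}(F_n)$ be dense, let $\Bbbk$ be an algebraically closed field, and let $\rho\colon\Gamma_H\to\mathrm{GL}_d(\Bbbk)$ be a representation. Let $\sigma$ be the semisimplification of $\rho|_{F_n}$, and let $A\subset M_d(\Bbbk)$ be the linear span of $\sigma(F_n)$. Then there is a representation $\tau\colon\mathrm{Aut}(F_n)\to\mathrm{GL}(A)$ such that*
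$$\tau(\alpha)\big(\sigma(x)\big)=\sigma(\alpha(x))\qquad\text{for all }\alpha\in\mathrm{Aut}(F_n),\ x\in F_n .$$

*Proof.* Let $R\subset \Bbbk$ be the subring generated by the matrix entries of $\rho(F_n)$. It is a finitely generated domain. Hence its maximal ideals have finite residue fields and intersect in $0$. For $x\in F_n$, let $\chi(x)\in R[X]$ be the characteristic polynomial of $\rho(x)$. Then $\chi$ is a class function, and it is fixed by $H$ because $\rho$ is defined on $\Gamma_H$.

Fix a maximal ideal $\mathfrak m\subset R$. There are only finitely many homomorphisms $F_n\to\mathrm{GL}_d(R/\mathfrak m)$, so the $\mathrm{Out}(F_n)$-orbit of $\chi \bmod\mathfrak m$ is finite. Its stabilizer has finite index and contains $H$, so it is all of $\mathrm{Out}(F_n)$. As this holds for every $\mathfrak m$, we have $\chi\circ\alpha=\chi$ for all $\alpha\in\mathrm{Aut}(F_n)$.

By the Brauer–Nesbitt theorem, semisimple representations with the same characteristic polynomials are isomorphic. So for each $\alpha$ there is a matrix conjugating $\sigma$ to $\sigma\circ\alpha$. Conjugation by this matrix restricts to a linear automorphism $\tau(\alpha)$ of $A$ satisfying the displayed formula. The formula determines $\tau(\alpha)$ and shows that $\tau$ is a homomorphism. ∎

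### 4.2. Commuting subgroups

**Lemma 4.3.** *Suppose that $H<\mathrm{Out}(F_n)$ is free and that each of its nonabelian subgroups contains an almost atoroidal element. Then $\Gamma_H$ contains no $F_2\times F_2$.*

*Proof.* Suppose $B_1\times B_2<\Gamma_H$, with $B_1$ and $B_2$ free of rank two. Each $B_i\cap F_n$ is normal in $B_i$, so it is trivial or nonabelian. Two nonabelian subgroups of $F_n$ cannot commute, so we may assume $B_2\cap F_n=1$.

The image of $B_2$ in $H$ is then nonabelian, and so has trivial centralizer in $H$. Hence $B_1<F_n$. Every automorphism in $B_2$ fixes $B_1$ pointwise, and one of them represents an almost atoroidal element. Therefore $B_1$ is covered by the conjugates of finitely many cyclic subgroups of $F_n$, contradicting Lemma 2.3. ∎

*Proof of Theorems 1.1 and 1.3 assuming Proposition 4.1.* Let $H$ be as in the proposition. By Lemma 4.3, $\Gamma_H$ contains no $F_2\times F_2$.

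Let $\rho$ be a finite dimensional representation of $\Gamma_H$ over a field, which we may take to be algebraically closed. Let $\sigma$ and $\tau$ be as in Lemma 4.2. The natural map $\rho(F_n)\to\sigma(F_n)$ has unipotent, hence nilpotent, kernel.

If $\rho$ is faithful, then $\ker\sigma$ is a nilpotent normal subgroup of $F_n$, so $\sigma$ is faithful. The formula in Lemma 4.2 then shows that $\tau$ is faithful. This contradicts the theorem of [FP92] that $\mathrm{Aut}(F_n)$ is not linear over any field for $n\geq3$, and proves Theorem 1.1.

Now let $\rho$ be any complex representation. By [Han26, Theorem 1.2], for $n\ge3$ the inner automorphisms have virtually unipotent image in every finite dimensional complex representation of $\mathrm{Aut}(F_n)$. Thus $\tau(F_n)$ is virtually unipotent. An element $x\in F_n$ acts on $A$ as conjugation by $\sigma(x)$, so $\sigma(F_n)$ is a central extension of $\tau(F_n)$. It follows that $\sigma(F_n)$, and hence $\rho(F_n)$, is virtually solvable. This proves Theorem 1.3. ∎

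## 5. Constructing the dense subgroup

It remains to prove Proposition 4.1.

### 5.1. The subgroup $P$ and its closure

The group $K$ is known to have non-separable finitely generated subgroups [BKS87, NW01]. We need one that is free, and so we verify the required properties of $P$ directly. The counting in part (3) below is a version of the argument of Rubinstein and Wang for horizontal surfaces in graph manifolds [RW98].

**Lemma 5.1.**

1. *The group $P$ is free of rank two.*
2. *The element $q$ does not lie in $P$.*
3. *Every finite index subgroup of $\mathrm{Out}(F_n)$ that contains $P$ contains $q$.*

*Proof.* (1) It suffices to show that the $c_i$ are free generators of $P\cap L$. The homomorphism $L\to\mathbb Q$ given by $t_i\mapsto2^{-i}$ kills every $c_i$. So $P\cap L$ meets each $\langle t_j\rangle$ trivially.

For $i<j$ we have an amalgam
$$\langle t_i,\dots,t_{j+1}\rangle=\langle t_i,\dots,t_j\rangle *_{\langle t_j\rangle}\langle t_j,t_{j+1}\rangle .$$
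The subgroups $\langle c_i,\dots,c_{j-1}\rangle$ and $\langle c_j\rangle\cong\mathbb Z$ lie in the two factors and meet the amalgamated subgroup trivially. By the normal form theorem, they generate their free product. Induction on $j-i$ proves (1).

(2) Write $\mathbb Z*\mathbb Q$ multiplicatively, with factors $\langle x\rangle$ and $\{y^r: r\in\mathbb Q\}$. Define $\psi\colon L\to\mathbb Z*\mathbb Q$ by
$$\psi(t_0)=1,\qquad \psi(t_{-i})=x^{2^{i-1}},\qquad \psi(t_i)=y^{2^{1-i}}\qquad(i\geq1).$$
Consecutive generators have commuting images, so $\psi$ is a homomorphism. It sends $c_{-1}$ to $x$, sends $c_0$ to $y^{-2}$, and kills all the other $c_i$. Hence $\psi(P\cap L)=\langle x,y^2\rangle$. But $q\in L$ and $\psi(q)=y^{-5}xy\notin\langle x,y^2\rangle$.

(3) It suffices to show that if $K$ acts on a finite set and $P$ fixes a point $\omega$, then $q$ fixes $\omega$. Let $O_i=\langle t_i\rangle\omega$.

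Since $t_i$ commutes with $t_{i+1}$ and $c_i\omega=\omega$, the permutations $t_i$ and $t_{i+1}^2$ agree on $O_{i+1}$. In particular, $O_i\subset O_{i+1}$. Since $b\omega=\omega$, we also have $O_{i+1}=b^{-1}O_i$, so these finite sets have the same size. Therefore all the $O_i$ are equal to a single set $O$.

On $O$ we have $t_{-1}=t_0^2=t_1^4$. Thus $q\omega=t_1^{-5}t_1^4t_1\omega=\omega$. ∎

**Lemma 5.2.** *Every nonabelian subgroup $B<P$ contains an almost atoroidal element.*

*Proof.* The group $B$ is free, so $[B,B]$ is nonabelian. It lies in $\langle a,b\rangle$, because $K/\langle a,b\rangle$ is cyclic. By Lemma 2.3, it contains an element that is not conjugate in $\langle a,b\rangle$ to a power of $a$. Now apply Lemma 3.1. ∎

### 5.2. Alternating products

Fix a fully irreducible element $g\in\mathrm{Out}(F_n)$. Every infinite order element of $E(g)$ is loxodromic on $\mathcal F$, whereas $K$ is torsion free and fixes $o$. Hence $K\cap E(g)=1$.

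A group is generated by the complement of any proper subgroup. So $\mathrm{Out}(F_n)$ has a finite generating set $s_1,\dots,s_r$ disjoint from $E(g)$. Put
$$\mathcal S=(K\smallsetminus\{1\})\cup\{s_1^{\pm1},\dots,s_r^{\pm1}\}.$$
This set is symmetric and disjoint from $E(g)$, and there is a constant $M$ with $d(o,so)\le M$ for all $s\in\mathcal S$.

**Lemma 5.3.** *There is a positive power $h$ of $g$ such that every product*
$$h^{m_1}e_1\,h^{m_2}e_2\cdots h^{m_k}e_k,\qquad k\geq1,\quad m_j\neq0,\quad e_j\in\mathcal S, \tag{$*$}$$
*is fully irreducible.*

*Proof.* Write $(\,\cdot\mid\cdot\,)_x$ for the Gromov product at $x$, and let $\delta$ be a constant for which $\mathcal F$ satisfies the four point condition.

The orbit $\langle g\rangle o$ is quasiconvex. So for $s\in\mathcal S$ and $l,m\in\mathbb Z$, geodesics $[o,g^lo]$ and $[o,sg^mo]$ lie in uniform neighborhoods of $\langle g\rangle o$ and $s\langle g\rangle o$, respectively. Their initial segments of length $(g^lo\mid sg^mo)_o$ are uniformly close to each other. Proposition 2.5 therefore gives a constant $C$ such that
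$$(g^lo\mid sg^mo)_o\le C\qquad\text{for all } s\in\mathcal S,\ l,m\in\mathbb Z .$$
Choose $h$ so that $d(o,h^mo)\ge 2C+3M+2\delta+1$ for all $m\neq0$.

Let $\varphi$ be a product $(*)$. Extend the sequences $m_j$ and $e_j$ periodically, and set $x_j=h^{m_1}e_1\cdots h^{m_j}e_j\,o$, with $x_0=o$. Then
$$d(x_{j-1},x_j)\geq d(o,h^{m_j}o)-M\ge 2(C+M)+2\delta+1$$
and
$$(x_{j-1}\mid x_{j+1})_{x_j}=\big(e_j^{-1}h^{-m_j}o\mid h^{m_{j+1}}e_{j+1}o\big)_o\le C+M .$$

We claim that $(x_0\mid x_{j+1})_{x_j}\le C+M+\delta$ for all $j\geq0$. This is clear for $j=0$. If it holds for $j-1$, then
$$(x_0\mid x_{j-1})_{x_j}=d(x_{j-1},x_j)-(x_0\mid x_j)_{x_{j-1}}>C+M+\delta .$$
The four point condition gives
$$\min\big\{(x_0\mid x_{j-1})_{x_j},\ (x_0\mid x_{j+1})_{x_j}\big\}\le (x_{j-1}\mid x_{j+1})_{x_j}+\delta\le C+M+\delta ,$$
which proves the claim for $j$.

It follows that $d(x_0,x_{j+1})\geq d(x_0,x_j)+1$ for all $j$. Since $x_{lk}=\varphi^lo$, the element $\varphi$ is loxodromic. It is fully irreducible by Theorem 2.4. ∎

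We now define
$$u_i=q\,h^i s_i h^i\,q^{-1}\quad(1\le i\le r),\qquad H=\langle P,h,u_1,\dots,u_r\rangle .$$

**Lemma 5.4.** *The group $H$ is the free product of $P$ and the free group with basis $h,u_1,\dots,u_r$. Every element of $H$ that is not conjugate in $H$ into $P$ is fully irreducible.*

*Proof.* Form the abstract free product, and let $Q=P*\langle h\rangle$ inside it. It suffices to show that any element $v$ that is not conjugate into $P$ has fully irreducible image in $\mathrm{Out}(F_n)$.

If $v$ is conjugate into $Q$, then it is conjugate to a nonzero power of $h$ or to a product $(*)$ with each $e_j\in P\smallsetminus\{1\}$. In both cases we are done.

Otherwise, after conjugation,
$$v=u_{i_1}^{\epsilon_1}x_1\cdots u_{i_k}^{\epsilon_k}x_k,\qquad k\geq1,\quad \epsilon_j=\pm1,\quad x_j\in Q,$$
where $x_j\ne1$ whenever $i_{j+1}=i_j$ and $\epsilon_{j+1}=-\epsilon_j$, with indices taken modulo $k$. Since $u_i^\epsilon=qh^{\epsilon i}s_i^{\epsilon}h^{\epsilon i}q^{-1}$, the image of $v$ is conjugate to
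$$s_{i_1}^{\epsilon_1}y_1\cdots s_{i_k}^{\epsilon_k}y_k,\qquad\text{where}\quad y_j=h^{\epsilon_ji_j}\,(q^{-1}x_jq)\,h^{\epsilon_{j+1}i_{j+1}} .$$

We claim that each $y_j$ is an alternating product of nonzero powers of $h$ and nontrivial elements of $K$, beginning and ending with a power of $h$. There are three cases.

- If $x_j=1$, then $y_j=h^{\epsilon_ji_j+\epsilon_{j+1}i_{j+1}}$. The exponent is nonzero by the condition on $v$.
- If $x_j\in P\smallsetminus\{1\}$, then $q^{-1}x_jq$ is a nontrivial element of $K$.
- Otherwise $x_j=p_0h^{m_1}p_1\cdots h^{m_l}p_l$ with $l\geq1$. Here the exponents are nonzero, each $p_i$ lies in $P$, and $p_1,\dots,p_{l-1}$ are nontrivial. Conjugation by $q$ replaces $p_0$ and $p_l$ by $q^{-1}p_0$ and $p_lq$. These are nontrivial elements of $K$, because $q\notin P$ by Lemma 5.1(2).

This proves the claim. The image of $v$ is therefore conjugate to a product $(*)$, and Lemma 5.3 applies. ∎

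### 5.3. Combining the pieces

*Proof of Proposition 4.1.* By Lemmas 5.1(1) and 5.4, the group $H$ is free of rank $r+3$.

A finite index subgroup of $\mathrm{Out}(F_n)$ containing $H$ contains $q$, by Lemma 5.1(3). It therefore contains each generator $s_i=h^{-i}q^{-1}u_iq\,h^{-i}$. So $H$ is dense.

Finally, let $B<H$ be nonabelian. We may assume that $B$ is generated by two elements. If some element of $B$ is not conjugate in $H$ into $P$, then it is fully irreducible by Lemma 5.4, and hence almost atoroidal by Lemma 2.2.

Otherwise, every element of $B$ fixes a vertex of the Bass–Serre tree of the splitting $H=P*\langle h,u_1,\dots,u_r\rangle$. Since $B$ is finitely generated, it has a global fixed vertex. A nontrivial element of $B$ fixes only one vertex, whose stabilizer is a conjugate of $P$. So $B$ is conjugate into $P$, and Lemma 5.2 provides an almost atoroidal element. ∎
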